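# A short proof of Pincus's theorem on the ordering principle and dependent choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that DC is independent of ZF + OP + ¬AC. Add ω₂ Cohen subsets of ω₂ to L, and keep the sets that are hereditarily ordinal definable from the set of these generics and countably many of its members. This model satisfies DC and ¬AC for the usual reasons. One elementary lemma shows that every set in it can be linearly ordered. With Cohen reals and finitely many parameters, the same proof gives the other half of the independence.

## 1. Introduction

The ordering principle OP says that every set can be linearly ordered. For an infinite cardinal δ, the principle DC_δ says the following. If R is a relation and for every s ∈ X^{<δ} there is x ∈ X with s R x, then there is h: δ → X with (h↾ν) R h(ν) for all ν < δ. AC implies every DC_δ, and DC_ω is the axiom of dependent choice, DC.

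**Theorem 1 (Pincus).** *If ZF is consistent, then so are ZF + OP + ¬AC + DC and ZF + OP + ¬AC + ¬DC.*

### Previous proofs

The half with ¬DC is due to Halpern and Lévy [2]. The half with DC is due to Pincus [7], and there are several later approaches.

- Holy and Schilhan [3] use an iteration of symmetric systems of length ω₁. They prove OP through minimal supports and DC through a covering argument.
- In [4] they force with hereditarily almost disjoint towers and again construct minimal supports. This also gives Pincus's stronger result that OP is consistent with DC_δ for all δ < μ and the failure of DC_μ, for any regular uncountable μ.
- Zapletal [9] obtains ZF + DC + "there is no Vitali set" together with the Boolean prime ideal theorem BPI, which implies OP. His derivation of DC and BPI in an intersection of generic extensions is brief, but it requires a forcing that preserves an ultrafilter. He uses a countable support product of E₀-forcings. Its preservation theorem rests on fusion, on the absence of independent reals, and on Mathias's work on Ramsey ultrafilters. A Δ-system argument then refutes choice.
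- Zapletal also credits Ransom (cf. [8]) with a model of ZF + DC + BPI + ¬AC obtained by permutation methods. I know this result only from the account in [9].

### What is new

The contribution of this paper is a short proof of the following statement.

**Theorem 2.** *In L, let μ ≤ κ be infinite regular cardinals such that every λ < μ has fewer than κ subsets. Let L[G] be obtained by adding κ Cohen subsets of κ. Then L[G] has an inner model N of ZF in which:*

*(a) every set injects into the power set of an ordinal;*

*(b) DC_δ holds for every infinite cardinal δ < μ;*

*(c) DC_μ fails.*

*Proof of Theorem 1 from Theorem 2.* If ZF is consistent, so is ZF + V = L, and we force over a model of this theory. Clause (a), the Kinna–Wagner principle, gives OP, because the power set of an ordinal is linearly ordered lexicographically. Clause (c) gives ¬AC. Since L satisfies CH, we may take (μ, κ) = (ω₁, ω₂), and then DC holds. If we take (μ, κ) = (ω, ω), then DC fails. ∎

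Taking any regular uncountable μ and κ = μ⁺ gives the stronger consistency result of [4, 7] as well.

I claim no novelty for the model. It is a higher Cohen model of the kind long used to separate the principles DC_δ (see [5, Chapter 8]). Lemma 3 is the continuity lemma of Halpern and Lévy [2], adapted to longer sequences.

The new step is Lemma 4, which gives OP without minimal supports. These are not available when supports are infinite: the class of an ω-sequence of generics modulo finite changes is definable from every tail of the sequence. The constructions in [3, 4] are designed to obtain DC while keeping supports finite. We instead code a set by the initial segments of *all* the sequences from which a given definition produces it. Topologically, the point is that disjoint nonempty locally closed sets have different closures, an idea familiar from the theory of orbit spaces [1].

The proof uses no iteration, chain condition, Ramsey theory or ultrafilter. It assumes only the basic facts about forcing and ordinal definability [6, Chapters 13–15] recalled below. No claim is made about BPI.

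## 2. The model

Fix μ and κ as in Theorem 2. The reader may keep μ = ω₁ and κ = ω₂ in mind.

In L, let P be the set of partial functions from κ × κ to 2 of size less than κ, ordered by reverse inclusion. Let G be P-generic over L. We work in L[G], which satisfies ZFC. Define c_γ: κ → 2 by c_γ(η) = (⋃G)(γ, η), and put

$$A=\{c_\gamma:\gamma<\kappa\},\qquad I=\{a : a \text{ is an injective sequence from } A \text{ of length} <\mu\}.$$

We use two standard facts about P.

**(F1)** Every sequence of members of L of length less than κ belongs to L, because P is <κ-closed. Hence μ and κ remain regular, and every λ < μ still has fewer than κ subsets.

**(F2)** By density, the c_γ are distinct, and for all c ∈ A and α < κ there is c′ ∈ A with c′ ≠ c and c′↾α = c↾α.

For a ∈ I and α < κ, write

$$a[\alpha]=\langle a(i){\restriction}\alpha : i\in\operatorname{dom}a\rangle .$$

By (F1), a[α] ∈ L. Say that α *separates* a set X ⊆ A if the map c ↦ c↾α is injective on X. If |X| < κ, then all sufficiently large α < κ separate X, since κ is regular.

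Fewer than μ members of I can be merged into one:

**(F3)** If λ < μ and a_i ∈ I for i < λ, then there are a ∈ I and ⟨e_i : i < λ⟩ ∈ L such that a_i = a ∘ e_i for all i.

Indeed, the union of the ranges of the a_i has size less than μ. Let a ∈ I enumerate it, put e_i = a⁻¹ ∘ a_i, and apply (F1).

Let OD(I) be the class of sets definable from ordinals, I, and finitely many members of I. Let

$$N=\mathrm{HOD}(I)$$

be the class of sets that are hereditarily in OD(I). For any set I, this is a transitive model of ZF containing all ordinals [6, Chapter 13]. The class OD(I) contains L and is closed under definability, and every subset of N that lies in OD(I) belongs to N. The sets A and I are definable from each other and μ. Each c ∈ A is definable from ⟨c⟩ ∈ I, so A ⊆ N, and hence A ∈ N.

By (F3), each member of OD(I) is definable from ordinals, A, and a *single* a ∈ I. The sets that are ordinal definable from a given parameter have a canonical enumeration by the ordinals, uniformly in that parameter. So there is a class surjection

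$$F:\mathrm{Ord}\times I\to \mathrm{OD}(I)$$

that is definable from A and μ.

## 3. Two lemmas

**Lemma 3 (continuity).** *Let a, d ∈ I, and suppose that φ(a, d) holds, where the other parameters of φ are ordinals and A. Put S = {i : a(i) ∈ ran d}. Then there is α < κ such that φ(b, d) holds for every b ∈ I with b[α] = a[α] and b↾S = a↾S.*

*Proof.* For a sequence s of ordinals below κ, write c_s = ⟨c_{s(i)} : i ∈ dom s⟩. By (F1), a = c_s and d = c_u for some s, u ∈ L. Using the canonical names for these sequences and for A, choose p ∈ G forcing φ(ċ_s, ċ_u). Choose α < κ that separates ran a ∪ ran d and satisfies dom p ⊆ κ × α.

Let b be as in the statement, and write b = c_t with t ∈ L. The sets {a(i), b(i)} are pairwise disjoint, because b[α] = a[α] and α separates ran a. So there is a permutation π ∈ L of κ that exchanges s(i) with t(i) for each i and fixes everything else.

We check that π ∘ u = u. If d(j) ∈ {a(i), b(i)}, then d(j)↾α = a(i)↾α, so d(j) = a(i). Then i ∈ S, so b(i) = a(i), and the i-th exchange is trivial.

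Let π act on P by (πp)(π(γ), η) = p(γ, η). This automorphism sends ċ_s to ċ_t, and it fixes ċ_u and the name for A. By the symmetry lemma for forcing, πp forces φ(ċ_t, ċ_u). Finally, c_{π(γ)}↾α = c_γ↾α for every γ, and dom p ⊆ κ × α. Hence πp ⊆ ⋃G, that is, πp ∈ G. So φ(b, d) holds. ∎

For an ordinal ξ and a set x, define

$$T_\xi(x)=\{(\alpha,a[\alpha]) : \alpha<\kappa,\ a\in I,\ F(\xi,a)=x\}.$$

This is a subset of L.

**Lemma 4.** *If T_ξ(x) = T_ξ(y) ≠ ∅, then x = y.*

*Proof.* Write f(a) for F(ξ, a), and fix a ∈ I with f(a) = x. Call a set S ⊆ dom a *good* if there is α < κ such that

$$\text{for all } b\in I:\qquad b[\alpha]=a[\alpha]\ \text{ and }\ b{\restriction}S=a{\restriction}S\quad\Longrightarrow\quad f(b)=x. \tag{$*$}$$

Property (∗) persists when α is increased. The ordinal dom a has fewer than κ subsets, and κ is regular. So we can fix **one** α < κ that satisfies (∗) for **all** good S and also separates ran a.

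We now use the equality T_ξ(x) = T_ξ(y) twice. First choose b ∈ I with

$$f(b)=y\quad\text{and}\quad b[\alpha]=a[\alpha].$$

Let β < κ separate ran a ∪ ran b. Then choose d ∈ I with

$$f(d)=x\quad\text{and}\quad d[\beta]=b[\beta].$$

Lemma 3, applied to the true statement f(a) = f(d), shows that S = {i : a(i) ∈ ran d} is good.

Let i ∈ S, say a(i) = d(j). Then a(i)↾β = b(j)↾β, so a(i) = b(j) by the choice of β. Hence a(i)↾α = b(j)↾α = a(j)↾α, so i = j by the choice of α. Thus a(i) = b(i).

We have shown that b↾S = a↾S. Now (∗) gives y = f(b) = x. ∎

## 4. Proof of Theorem 2

**(a)** For x ∈ N, let ξ(x) be the least ξ with T_ξ(x) ≠ ∅. It exists because F is onto OD(I). Put

$$K(x)=\{\xi(x)\}\times T_{\xi(x)}(x).$$

By Lemma 4, K is injective on N. Each K(x) is a subset of L, and we regard it as a set of ordinals through the canonical bijection between L and the ordinals.

The class function K is definable from A and ordinals. So for x ∈ N, the set of ordinals K(x) lies in OD(I), and hence in N. For X ∈ N, the function K↾X is then a subset of N lying in OD(I), so it too belongs to N. It injects X into the power set of an ordinal.

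**(b)** We show that N contains every sequence ⟨x_i : i < λ⟩ of its members with λ < μ. Using choice in L[G], write x_i = F(ξ_i, a_i). Take a and ⟨e_i : i < λ⟩ from (F3), so that

$$x_i=F(\xi_i,\,a\circ e_i)\qquad(i<\lambda).$$

By (F1), ⟨(ξ_i, e_i) : i < λ⟩ ∈ L. Hence ⟨x_i : i < λ⟩ lies in OD(I), and therefore in N.

Now let δ < μ, and let X, R ∈ N satisfy the hypothesis of DC_δ in N. The set X^{<δ} is the same in N and in L[G], so the hypothesis holds in L[G]. By choice, there is a witness h: δ → X in L[G]. By the previous paragraph, h ∈ N.

**(c)** Since |A| = κ ≥ μ, every sequence from A of length less than μ omits some member of A. If DC_μ held in N, then applying it to the relation "x ∉ ran s" would give an injection h: μ → A in N. Write h = F(ξ, d). Since |ran d| < μ, there is ν < μ such that c = h(ν) is not in ran d.

Apply Lemma 3 to a = ⟨c⟩ and the statement a(0) = F(ξ, d)(ν). Here S = ∅. We obtain α < κ such that every c′ ∈ A with c′↾α = c↾α satisfies c′ = h(ν) = c. This contradicts (F2). ∎

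## References

1. E. G. Effros, *Transformation groups and C\*-algebras*, Ann. of Math. 81 (1965), 38–55.
2. J. D. Halpern and A. Lévy, *The Boolean prime ideal theorem does not imply the axiom of choice*, in Axiomatic Set Theory, Proc. Sympos. Pure Math. 13, Part I, Amer. Math. Soc., 1971, 83–134.
3. P. Holy and J. Schilhan, *The ordering principle and dependent choice*, Bull. Symb. Log. (2025); arXiv:2504.02744.
4. P. Holy and J. Schilhan, *The ordering principle and higher dependent choice*, arXiv:2510.14821 (2025).
5. T. Jech, *The Axiom of Choice*, North-Holland, 1973.
6. T. Jech, *Set Theory*, third millennium edition, Springer, 2003.
7. D. Pincus, *Adding dependent choice*, Ann. Math. Logic 11 (1977), 105–145.
8. B. Ransom, *On BPI in symmetric extensions, Part 1*, preprint, 2025.
9. J. Zapletal, *The Boolean prime ideal theorem and Vitali sets*, arXiv:2609.17087 (2026).
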